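\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sw}{\mathcal S}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Res}{\operatorname*{Res}}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Characterization of the Scattering Data\\[2mm] for the Degasperis-Procesi Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the scattering transform of the Degasperis-Procesi equation is a bijection from the Schwartz functions with positive momentum onto an explicit set of data. No smallness or genericity is assumed. The associated Riemann-Hilbert problem is always uniquely solvable, and the discrete spectrum is simple and lies where Boutet de Monvel and Shepelsky conjectured. An oscillation theorem for the third order Lax operator shows that the reconstructed momentum is positive exactly when all norming constants are positive.
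\end{abstract}

\section{Introduction}

The Degasperis-Procesi (DP) equation
\begin{equation}\tag{DP}\label{DP}
u_t-u_{txx}+3\kappa u_x+4uu_x-3u_xu_{xx}-uu_{xxx}=0,\qquad \kappa>0,
\end{equation}
passes the asymptotic integrability test of \cite{DP} and has a Lax pair of third order \cite{DHH}. Like the Camassa-Holm equation, it describes shallow water waves of moderate amplitude \cite{J,CLa}. The scaling $u(x,t)\mapsto\kappa u(x,\kappa t)$ allows us to take $\kappa=1$. We work in the class
$$\mathcal M=\{u\in\Sw(\R):\ u\text{ is real and } q=1+u-u_{xx}>0\},$$
where $\Sw$ is the Schwartz space.

Constantin, Ivanov and Lenells \cite{CIL} set up the inverse scattering transform on $\mathcal M$. They identified the scattering data as one reflection coefficient together with eigenvalues and norming constants. Their Riemann-Hilbert (RH) problem is treated for eigenfunctions without singularities, and their dressing construction assumes simple real poles. Boutet de Monvel and Shepelsky \cite{BS} gave a vector RH problem and a parametric formula for the solution. They describe the poles for generic data, state the location of the poles as a conjecture, and assume that the RH problem has a unique solution. The soliton resolution analysis of \cite{ZWF} is for generic data and adopts this description of the poles. The solitons are computed in \cite{M,CI}, and the half-line problem is studied in \cite{L,BLS}. For peakons, which belong to $\kappa=0$, the spectral problem is solved in \cite{LS}.

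These works do not say which data occur. For the Schr\"odinger operator that question is answered by the classical theory \cite{DT,Ma}, and a Liouville transformation reduces the Camassa-Holm spectral problem to this operator (see \cite{BSS,CGI}). For DP there are two further difficulties. The operator has order three and a nonzero background. Moreover, the inverse problem produces $q$ as a function of an auxiliary variable $y$, and one can return to $x$ only if this function has no zeros.

Consider collections $(r;\nu_1,c_1,\dots,\nu_N,c_N)$, $N\ge0$, and the following conditions.
\begin{itemize}
\item[(D1)] $r\in\Sw(\R)$ and $r(-\xi)=\overline{r(\xi)}$.
\item[(D2)] $|r(\xi)|<1$ for $\xi\ne0$. Either $|r(0)|<1$, or $r(0)=-1$ and $\lim_{\xi\to0}\xi^{-2}(1-|r(\xi)|^2)>0$.
\item[(D3)] $0<\nu_1<\dots<\nu_N<1$, and the $c_j$ are real and nonzero.
\item[(D4)] $c_j>0$ for all $j$.
\end{itemize}
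The scattering data of $u$ are defined in Section 3, and the RH problem for a scalar function $m(y,k)$ is stated in Section 4.

\begin{theorem}\label{T1}
The scattering map is defined on all of $\mathcal M$. It is a bijection from $\mathcal M$ onto the set of collections that satisfy {\rm(D1)--(D4)}. Its inverse is given by
\begin{equation}\label{rec}
q=m(y,0)^3,\qquad x=y+\log\frac{m(y,1)}{m(y,0)},\qquad u=(1-\partial_x^2)^{-1}(q-1).
\end{equation}
\end{theorem}

In particular, every $u\in\mathcal M$ has finitely many eigenvalues, all of them simple, and each corresponds to a number $\nu_j\in(0,1)$. This proves the conjecture in \cite[Section 3.2]{BS}. The next result shows what each condition is needed for.

\begin{theorem}\label{T2}
Under {\rm(D1)} and {\rm(D3)} the RH problem has a unique solution for every $y\in\R$. If {\rm(D2)} holds as well, then $m(\cdot,0)-1\in\Sw(\R)$. In this case the zeros of $m(\cdot,0)$ are simple, and their number is twice the number of negative $c_j$.
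\end{theorem}

Global existence for data in $\mathcal M$ and the time dependence of the scattering data are known, see \cite{CIL,BS} and the references there. We obtain both from the inverse map, so that the whole method is justified without outside input.

\begin{theorem}\label{T3}
Let $(r;\nu_j,c_j)$ satisfy {\rm(D1)--(D4)}, and let $u(\cdot,t)\in\mathcal M$ have the data
\begin{equation}\label{evol}
r(\xi)e^{-3i\xi t/(1+\xi^2)},\qquad \nu_j,\qquad c_je^{-3\nu_jt/(1-\nu_j^2)}.
\end{equation}
Then $u\in C^\infty(\R;\Sw)$ solves \eqref{DP}. It is the only solution in $C^1(\R;\Sw)$ with its initial value.
\end{theorem}

Several tools are borrowed. The construction of eigenfunctions from Wronskians, and the use of self-adjointness to prove a vanishing lemma, follow the theory of generic higher order operators with decaying coefficients \cite{DTT,BDT}. A related vanishing lemma for the Boussinesq equation is in \cite{ChL}. We use the nonlocal $\dbar$-dressing of \cite{ZM}, non-analytic extensions as in \cite{MM}, and a bilinear identity of the type introduced in \cite{DJKM}. Formula \eqref{rec} is, up to normalization, that of \cite{BS}. The main new step is the zero count of Proposition \ref{count}. It gives both the necessity and the sufficiency of the conditions on the discrete data.

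Section 2 describes the spectral problem. Section 3 treats its analytic solutions and proves that (D1)--(D4) are necessary. The RH problem is solved in Section 4, and the solution of \eqref{DP} is reconstructed in Section 5.

\section{Spectral problem}

\subsection{Lax operator}

The isospectral problem for \eqref{DP} is $\varphi_{xxx}-\varphi_x=zq\varphi$. For $u\in\mathcal M$ we make the Liouville transformation \cite{DHH,HW}
$$\rho=q^{1/3},\qquad y=x+\int_{-\infty}^x(\rho-1)\,dx,\qquad \psi=\rho\varphi .$$
We write $\partial=\partial_y$, and a prime on a function of $y$ means $\partial$. The problem becomes
\begin{equation}\label{L}
L\psi=z\psi,\qquad L=\partial^3-\partial+2v\partial+v',
\end{equation}
with the real Schwartz potential
\begin{equation}\label{v}
v=\frac12-\frac{2\rho\rho''-\rho'^2+1}{2\rho^2}.
\end{equation}
Indeed, for any $v$ the operator $L$ annihilates the products of solutions of
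\begin{equation}\label{schr}
\chi''=\Big(\frac14-\frac v2\Big)\chi .
\end{equation}
With $v$ as in \eqref{v}, the functions $\rho^{1/2}e^{\pm x/2}$ solve \eqref{schr}. Hence $\rho^2L$ and $(\partial_x^3-\partial_x)\rho^{-1}$ have the same kernel and the same leading coefficient.

From now on $v$ is an \emph{arbitrary} real Schwartz function, unless we say that it comes from $\mathcal M$. We denote by $\chi_\pm$ the solutions of \eqref{schr} with $e^{\mp y/2}\chi_\pm\to1$ as $y\to\mp\infty$.

\subsection{The spectral plane}

We use the exponent $k$ of the free solution $e^{ky}$ as spectral parameter, so that
$$z=P(k)=k^3-k .$$
Put $k_0=1/\sqrt3$. Let $\Gamma$ be the right branch of the hyperbola $3(\re k)^2-(\im k)^2=1$. Its vertex is $k_0$. The curves $-\Gamma$ and $\Gamma$ divide the plane into domains $\Omega_1,\Omega_2,\Omega_3$, numbered from left to right.

If $k=2k_0\cos\alpha$ with $0\le\re\alpha\le\pi$, then $\pm\Gamma$ are the lines $\re\alpha=\pi/3,\,2\pi/3$. The other two roots of $P(\lambda)=P(k)$ are $2k_0\cos(\alpha\pm2\pi/3)$. It follows that for $k\in\Omega_3$ both have smaller real part than $k$. For $k\in\Omega_2$ they are points $k_1\in\Omega_1$ and $k_3\in\Omega_3$ with $\re k_1<\re k<\re k_3$. The functions $k_1,k_3$ are holomorphic near $\overline{\Omega}_2$.

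For $|\re\nu|<1$ define
$$s=\sqrt{\frac{4-\nu^2}{3}},\qquad k_\pm=\frac{s\pm\nu}{2},\qquad \theta=\frac{s+k_+}{s+k_-}.$$
Then $k_+,k_-,-s$ are the three roots of $P(\lambda)=-P(s)$, and
\begin{equation}\label{Pp}
P'(k_\pm)=\pm\nu(s+k_\pm),\qquad P'(s)=(s+k_+)(s+k_-),\qquad \theta=-\frac{k_-'(\nu)}{k_+'(\nu)}.
\end{equation}
With $\nu=2\sin\tau$ we have $k_\pm=2k_0\cos(\pi/3\mp\tau)$ and $|\re\tau|<\pi/6$. Thus $k_\pm$ are univalent and have positive real part. Their derivatives are bounded and bounded away from zero. There are three cases to keep in mind.
\begin{itemize}
\item If $\re\nu>0$, then $k_+\in\Omega_3$ and $k_-\in\Omega_2$.
\item If $\nu=i\xi$ with $\xi\in\R$, then $k_+=\bar k_-$ runs through $\Gamma$, $s>1$ and $|\theta|=1$.
\item If $\nu$ increases from $0$ to $1$, then $k_+$ increases from $k_0$ to $1$, while $s>1$ and $\theta>0$.
\end{itemize}

\subsection{Bilinear identities}

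Set
$$W(\phi,\gamma)=\phi\gamma'-\phi'\gamma,\qquad B(\phi,\gamma)=\phi''\gamma-\phi'\gamma'+\phi\gamma''-(1-2v)\phi\gamma .$$
The following facts are checked by differentiation. First, $B(\phi,\gamma)'=\gamma L\phi+\phi L\gamma$. So $B(\phi,\gamma)$ is constant if $L\phi=z\phi$ and $L\gamma=-z\gamma$. For a single solution of $L\phi=z\phi$ we get
\begin{equation}\label{Q}
Q(\phi):=\phi\phi''-\tfrac12\phi'^2-(\tfrac12-v)\phi^2,\qquad Q(\phi)'=z\phi^2 .
\end{equation}
Next, let $\phi_1,\phi_2,\phi_3$ solve $L\phi=z\phi$. Then $W(\phi_1,\phi_2)$ solves the equation with $-z$, and $B(W(\phi_1,\phi_2),\phi_3)$ is the Wronskian determinant of the three solutions. In particular it is invariant under cyclic permutations. Finally, for all smooth functions,
\begin{equation}\label{triple}
W(W(\phi_1,\phi_2),\gamma)=B(\phi_1,\gamma)\phi_2-B(\phi_2,\gamma)\phi_1 .
\end{equation}

\section{Fundamental analytic solutions}

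\subsection{Asymptotic behavior}

Since $v$ decays rapidly, \eqref{L} has at each end of the line a fundamental system that is asymptotic to the one for $v=0$. This is Levinson's theorem \cite[Chapter 3, Section 8]{CL}. In particular, for $k\in\Omega_3$ there is only one solution with $e^{-ky}\psi\to1$ as $y\to-\infty$.

\begin{lemma}\label{jost}
For $k\in\overline\Omega_3$ the equation $Lf=P(k)f$ has a solution $f=e^{ky}m(y,k)$ with the following properties.
\begin{itemize}
\item[(i)] $m$ is smooth on $\R\times\overline\Omega_3$, holomorphic in $k\in\Omega_3$, and $m(y,\bar k)=\overline{m(y,k)}$. Each derivative of $m$ is bounded on $(-\infty,Y]\times\overline\Omega_3$ for every $Y$.
\item[(ii)] For $j\ge0$, $\partial^j(m-1)$ tends to zero as $y\to-\infty$, uniformly in $k$. It is $O(1/k)$ as $k\to\infty$, uniformly in $y$.
\item[(iii)] As $y\to+\infty$, $m$ tends to a limit $a(k)$ and its $y$-derivatives tend to zero, locally uniformly in $\Omega_3$.
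\end{itemize}
\end{lemma}

\begin{proof}
Let $G(t)$ solve $G'''-G'=P(k)G$ with $G(0)=G'(0)=0$ and $G''(0)=1$. Put $K_j(t)=e^{-kt}G^{(j)}(t)$ for $j=0,1$. We define $m$ by the Volterra equation
$$m(y)=1-\int_0^\infty\big[2K_1(t)\,(vm)(y-t)-K_0(t)\,(v'm)(y-t)\big]dt .$$
The function $G$ is the convolution of the three exponentials $e^{\lambda t}$ with $P(\lambda)=P(k)$, and no root has larger real part than $k$. For simple roots it equals $\sum e^{\lambda t}/P'(\lambda)$. Hence $K_j$ and each of its $k$-derivatives are bounded by a polynomial in $t$, uniformly in $\overline\Omega_3$. Also $K_j=O(1/k)$ as $k\to\infty$, uniformly in $t$.

The Volterra series therefore converges on $(-\infty,Y]$ uniformly in $k$, and on the whole line for large $k$. Every derivative of $m$ satisfies an equation with the same kernel and a source built from lower derivatives. This gives (i) and (ii) by induction. On compact subsets of $\Omega_3$ the $K_j$ are bounded and converge uniformly as $t\to\infty$. Then $m$ and its $y$-derivatives are bounded on $\R$, and (iii) follows by dominated convergence.
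\end{proof}

Applying the lemma to $v(-y)$ and reflecting, we get a solution $g(y,k)$ of $Lg=-P(k)g$ with $e^{ky}g\to1$ as $y\to+\infty$. We often omit the argument $y$. Note that $f(1)=\chi_+^2$ and $g(1)=\chi_-^2$.

\subsection{Reflection coefficient}

Define
$$A(k)=B(f(k),g(k)),\qquad \beta(\xi)=B(f(k_-),g(k_+)),\qquad r(\xi)=-\frac{\beta(\xi)}{A(k_+)},$$
where $k\in\overline\Omega_3$ and $\nu=i\xi$. Evaluating $B$ at the two ends of the line shows that $A=P'a$ in $\Omega_3$ and that $e^{ky}g\to a(k)$ as $y\to-\infty$. Thus $a$ extends to $\overline\Omega_3\setminus\{k_0\}$, and $a=1+O(1/k)$ at infinity.

\begin{proposition}\label{refl}
For $k>1$ we have $f(y,k)>0$ and $a(k)>0$. For $\nu=i\xi$,
\begin{equation}\label{unit}
|A(k_+)|^2-|\beta(\xi)|^2=\xi^2A(s).
\end{equation}
The function $r$ satisfies {\rm(D1)} and {\rm(D2)}. The function $a$ has finitely many zeros in $\Omega_3$, and $1/a$ extends continuously to $\Gamma$.
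\end{proposition}

\begin{proof}
For real $k\ge k_0$, \eqref{Q} gives
\begin{equation}\label{Qf}
Q(f)=P(k)\int_{-\infty}^yf^2 .
\end{equation}
If $k>1$ this is positive, whereas $Q(f)\le0$ at a zero of $f$. So $f>0$ and $a\ge0$. The other two roots have negative real part. If $a(k)$ were zero, $f$ and its derivatives would therefore decay at $+\infty$, contrary to \eqref{Qf}.

Let $\nu=i\xi$. Comparing asymptotics, we find
\begin{equation}\label{Wff}
W(f(k_-),f(k_+))=\nu f(s),\qquad W(g(k_+),g(k_-))=\nu g(s).
\end{equation}
By \eqref{triple},
\begin{align}
\nu W(f(s),g(k_+))&=\beta f(k_+)-A(k_+)f(k_-),\label{W1}\\
\nu W(g(s),f(k_-))&=\beta g(k_-)-A(k_-)g(k_+).\label{W2}
\end{align}
Apply $B(\cdot,g(k_-))$ to \eqref{W1}. By cyclic invariance and \eqref{Wff}, the left side becomes $\nu^2A(s)$. The right side becomes $|\beta|^2-|A(k_+)|^2$. This is \eqref{unit}.

The function $\beta e^{i\xi y}=e^{i\xi y}B(f(k_-),g(k_+))$ is a polynomial of degree two in $k_\pm$. By Lemma \ref{jost}(ii), all $y$-derivatives of its coefficients are bounded as $\xi\to\infty$. Differentiating $j$ times gives $\xi^j\beta=O(\xi^2)$. By Lemma \ref{jost}(i), all $\xi$-derivatives of $\beta$ and $A(k_+)$ grow at most polynomially. Interpolation now shows that $\beta\in\Sw$.

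By \eqref{unit}, for $\xi\ne0$ we have $A(k_+)\neq0$ and
\begin{equation}\label{1-r}
1-|r|^2=\frac{\xi^2A(s)}{|A(k_+)|^2}=\frac{a(s)}{|a(k_+)|^2}>0 .
\end{equation}
Note that $\beta(0)=A(k_0)$. If this number is nonzero, we have the second alternative in (D2). If it is zero, then $\beta/\xi$ and $A(k_+)/\xi$ are smooth, and the latter is nonzero at $\xi=0$ by \eqref{unit}. This gives the first alternative, and $A'(k_0)\ne0$. In both cases $r$ satisfies (D1), and $1/a=P'/A$ is continuous near $\Gamma$. Since $a\to1$ at infinity, its zeros are finite in number.
\end{proof}

\subsection{Discrete spectrum}

We locate the zeros of $a$ by studying those of $f(Y,\cdot)$ for large $Y$.

\begin{lemma}\label{local}
Let $0<\nu_0<1$, and let $\zeta=k_+(\nu_0)$ be a zero of $a$ of order $p$. Then $b=\lim_{y\to+\infty}e^{-k_-(\nu_0)y}f(y,\zeta)$ exists and is real and nonzero. For large $Y$, the function $f(Y,\cdot)$ has $p$ simple zeros near $\zeta$. If $p=1$, the zero is real, and there $\sgn(f_yf_k)=-\sgn(b\,a'(\zeta))$. If $p\ge2$, one of the zeros is non-real or has $f_yf_k>0$.
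\end{lemma}

\begin{proof}
Let $\nu$ vary in a small disc about $\nu_0$, on which $a(s)\ne0$. The function
\begin{equation}\label{h}
h(y,\nu)=-\frac{W(f(s),g(k_+))}{(s+k_+)a(s)}
\end{equation}
solves $Lh=P(k_+)h$. It equals $e^{k_-y}(1+o(1))$ as $y\to+\infty$, uniformly in $\nu$, so it has no zeros on some half-line $y\geq Y_0$. The constant $B(f(s),f(k_+))$ is zero, because both functions decay at $-\infty$. Thus \eqref{triple} and \eqref{Pp} give $W(h,f(k_+))=\nu a(k_+)f(s)/a(s)$. For $F=f(k_+)/h$ this means
$$F_y=\nu a(k_+)e^{\nu y}(1+o(1)),\qquad F(Y,\nu)=F(Y_0,\nu)+a(k_+)e^{\nu Y}(1+o(1)).$$
At $\nu=\nu_0$ the function $F$ is a real nonzero constant $b$, so
\begin{equation}\label{fbh}
f(y,\zeta)=b\,h(y,\nu_0).
\end{equation}

Write $a(k_+)=\alpha(\nu-\nu_0)^p+\cdots$ and substitute $\nu=\nu_0+e^{-\nu_0Y/p}\omega$. As $Y\to\infty$,
$$F\to b+\alpha\omega^p,\qquad F_y\to\nu_0\alpha\omega^p,$$
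locally uniformly in $\omega$. Each root $\omega_*$ of $b+\alpha\omega^p$ therefore produces a simple zero of $f(Y,\cdot)$, at which
$$e^{\nu_0Y/p}f_y/f_\nu\to\nu_0\omega_*/p .$$
By conjugation symmetry this zero is real exactly when $\omega_*$ is real. For $p=1$ we have $\omega_*=-b/\alpha$. For $p\ge2$ the roots cannot all be negative. Since $k_+'(\nu_0)>0$, the lemma follows.
\end{proof}

We call $v$ \emph{regular} if all zeros of $a$ in $\Omega_3$ are simple and lie in $(k_0,1)$. We then write them as $\zeta_j=k_+(\nu_j)$ with $0<\nu_1<\dots<\nu_N<1$, and put $\eta_j=k_-(\nu_j)$ and $s_j=s(\nu_j)$. With $b_j$ from Lemma \ref{local}, the norming constants are
\begin{equation}\label{cj}
c_j=\frac{\theta(\nu_j)\,a(s_j)}{b_j\,a'(\zeta_j)} .
\end{equation}
The collection $(r;\nu_j,c_j)$ constitutes the \emph{scattering data}.

Return to a general $v$. By \eqref{Wff} and Proposition \ref{refl}, for $\xi>0$ we have
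\begin{equation}\label{mono}
2\im\big(\overline{f(k_+)}f'(k_+)\big)=\xi f(s)>0 .
\end{equation}
So $f(y,k_+)\ne0$, and its argument increases with $y$. Let $\vartheta(y,\xi)$ be the continuous branch of $\arg m(y,k_+(i\xi))$ on $\R\times(0,\infty)$ that tends to zero as $\xi\to\infty$. By Lemma \ref{jost}(ii) it also tends to zero as $y\to-\infty$, uniformly in $\xi$.

\begin{proposition}\label{count}
Suppose that $f(Y,k_0)f(Y,1)\ne0$, which excludes only a discrete set of $Y$. Let $n(Y)$ be the number of zeros of $f(Y,\cdot)$ in $\Omega_3$, counted with multiplicity. Let $\ell(Y)$ be the number of zeros of $\chi_+$ in $(-\infty,Y)$. Then $\pi n(Y)=\vartheta(Y,0+)$ and
\begin{equation}\label{index}
n(Y)-2\ell(Y)=\sum_{k_*}\ind(k_*).
\end{equation}
The sum is over the distinct zeros of $f(Y,\cdot)$ in $(k_0,1)$. Here $\ind(k_*)\in\{-1,0,1\}$, and $\ind(k_*)=-\sgn(f_yf_k)$ at a simple zero.
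\end{proposition}

\begin{proof}
The formula $\pi n(Y)=\vartheta(Y,0+)$ is the argument principle for $m(Y,\cdot)$ in $\Omega_3$, combined with conjugation symmetry.

For $k_0\le k<1$ let $Z(k)$ be the number of zeros of $f(\cdot,k)$ in $(-\infty,Y)$. Since $P(k)<0$, \eqref{Qf} shows that $f'\ne0$ at each zero. By Lemma \ref{jost}(ii) all these zeros lie in a fixed bounded interval. We compute $Z$ at both ends of $[k_0,1)$ and then compare.

As $\xi\to0+$, $f(\cdot,k_+)$ tends to the real function $f(\cdot,k_0)$ in $C^1$ on bounded intervals. Near each zero of the limit, $\re f(\cdot,k_+)$ vanishes exactly once. So the argument of $f(\cdot,k_+)$ changes there by $\pm\pi+o(1)$, and the sign is plus by \eqref{mono}. Elsewhere the change is $o(1)$. Hence $\vartheta(Y,0+)=\pi Z(k_0)$, that is, $Z(k_0)=n(Y)$.

As $k\to1-$, $f(\cdot,k)$ tends to $\chi_+^2$ in $C^2$ on bounded intervals. Near each zero of $\chi_+$ it is therefore strictly convex and has a minimum with a small value. At this minimum \eqref{Qf} reads $f\,[f''-(\frac12-v)f]<0$, and the bracket is positive. So the minimum is negative, and $f(\cdot,k)$ has exactly two zeros nearby. Hence $Z(k)=2\ell(Y)$ for $k$ close to $1$.

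In between, $Z$ is locally constant except at the zeros $k_*$ of $f(Y,\cdot)$. Near $(Y,k_*)$ the zero set of $f$ is a graph $y=y(k)$ with slope $-f_k/f_y$. Thus $\ind(k_*):=Z(k_*-0)-Z(k_*+0)$ has the stated properties, and \eqref{index} follows.
\end{proof}

\begin{corollary}\label{nec}
If $v$ comes from $u\in\mathcal M$, then $v$ is regular and its data satisfy {\rm(D1)--(D4)}.
\end{corollary}

\begin{proof}
Here $\chi_+=\rho^{1/2}e^{x/2}$. So $\ell(Y)=0$, and $a(1)=\lim_{y\to+\infty}e^{x-y}>0$. The right side of \eqref{index} is at most the number of distinct zeros in $(k_0,1)$, which is at most $n(Y)$. Equality forces all zeros of $f(Y,\cdot)$ in $\Omega_3$ to be simple, to lie in $(k_0,1)$, and to have $f_yf_k<0$.

Let $Y\to\infty$. By Lemma \ref{jost}(iii) and Hurwitz's theorem, all zeros of $a$ lie in $(k_0,1)$. By Lemma \ref{local} they are simple and $b_ja'(\zeta_j)>0$. Hence $c_j>0$.
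\end{proof}

\section{Riemann-Hilbert problem}

\subsection{Formulation}

Let the data satisfy (D1) and (D3), and put $\zeta_j=k_+(\nu_j)$, $\eta_j=k_-(\nu_j)$. For fixed $y$ we look for $\psi(k)=e^{ky}m(y,k)$ with the following properties. A subscript $i$ denotes the boundary value from $\Omega_i$.
\begin{itemize}
\item[(R1)] $m$ is holomorphic in each $\Omega_i$, except for at most simple poles at $\eta_j$ and $-\zeta_j$. It extends continuously to the boundary of each $\Omega_i$, and $m\to1$ as $k\to\infty$.
\item[(R2)] For $\nu=i\xi$, $\xi\in\R$,
\begin{align}
\psi_2(k_-)&=\psi_3(k_-)+r\,\psi_3(k_+),\label{J1}\\
\psi_1(-k_+)&=\psi_2(-k_+)+\theta r\,\psi_2(-k_-).\label{J2}
\end{align}
\item[(R3)] $\displaystyle\Res_{k=\eta_j}\psi=-c_j\psi(\zeta_j)$ and $\displaystyle\Res_{k=-\zeta_j}\psi=-c_j\psi(-\eta_j)$.
\end{itemize}
This is a scalar counterpart of the vector problem in \cite{BS}. The components of the vector correspond to the values of $m$ at the three roots of $P(k)=z$.

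\begin{proposition}\label{direct}
If $v$ is regular, the RH problem with its scattering data is solved by
\begin{equation}\label{psi}
\psi=f(k)\ \text{ in }\Omega_3,\qquad \psi=\frac{W(f(-k_1),g(k_3))}{(k_1-k_3)\,a(k_3)}\ \text{ in }\Omega_2,\qquad \psi=\frac{g(-k)}{a(-k)}\ \text{ in }\Omega_1 .
\end{equation}
Moreover,
\begin{equation}\label{rho}
\psi(y,0)=\frac{\chi_+\chi_-}{\chi_+'\chi_--\chi_+\chi_-'} .
\end{equation}
\end{proposition}

\begin{proof}
Property (R1) follows from Lemma \ref{jost} and Proposition \ref{refl}. The lemma also shows that, away from the contour and the poles, $m\to1$ as $y\to-\infty$ and $m$ is bounded as $y\to+\infty$. At $k=0$, \eqref{psi} is a constant multiple of $\chi_+\chi_-W(\chi_+,\chi_-)$. The limit at $-\infty$ fixes the constant and gives \eqref{rho}.

By continuity it suffices to prove (R2) for $\xi\ne0$. At the boundary point $k=k_-$ of $\Omega_2$ we have $k_1=-s$ and $k_3=k_+$. Dividing \eqref{W1} by $-A(k_+)=-\nu(s+k_+)a(k_+)$ gives \eqref{J1}. At $k=-k_+$ we have $k_1=-k_-$ and $k_3=s$. So \eqref{W2} and its complex conjugate give
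\begin{align*}
P'(k_-)a(s)\psi_2(-k_+)&=A(k_-)g(k_+)-\beta g(k_-),\\
P'(k_+)a(s)\psi_2(-k_-)&=A(k_+)g(k_-)-\bar\beta g(k_+).
\end{align*}
Multiply the first equation by $A(k_+)$ and the second by $\beta$, and add. By \eqref{unit} and \eqref{Pp} the right side becomes $P'(k_+)P'(k_-)a(s)g(k_+)$. Since $P'(k_+)/P'(k_-)=-\theta$, this is \eqref{J2}.

Near $\nu=\nu_j$ we have $\psi(k_-)=a(s)h/a(k_+)$ and $dk_+/dk_-=-1/\theta$. The first residue condition follows from \eqref{fbh} and \eqref{cj}. For the second, use \eqref{h}, \eqref{fbh} and \eqref{triple}, together with $B(g(\zeta_j),g(s_j))=0$. They give
$$W(f(\zeta_j),g(s_j))=-b_j(s_j+\eta_j)\,g(\zeta_j).$$
Hence $\psi(-\eta_j)=b_jg(\zeta_j)/(\theta(\nu_j)a(s_j))$. The residue of $\psi$ at $-\zeta_j$ is $-g(\zeta_j)/a'(\zeta_j)$, which equals $-c_j\psi(-\eta_j)$.
\end{proof}

\subsection{Reduction to an integral equation}

Assume only (D1) and (D3). Write $r(\xi)=\int\hat r(\tau)e^{i\tau\xi}d\tau$, with $\hat r$ real. Fix an even real cut-off function $H$ that equals one near the origin. On the strip $\Sigma=\{0\le\re\nu<1\}$ define
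$$R(\nu)=H(\re\nu)\int\hat r(\tau)e^{\tau\nu}H(\tau\re\nu)\,d\tau-\sum_{j=1}^N\frac{c_jH(|\nu-\nu_j|)}{k_-'(\nu_j)(\nu-\nu_j)} .$$
We take the support of $H$ so small that the $N+1$ terms have disjoint supports, away from the line $\re\nu=1$. Then $R(i\xi)=r(\xi)$, $R(\bar\nu)=\overline{R(\nu)}$, $R$ is meromorphic near each $\nu_j$, and $R\to0$ at infinity.

Put $w=-k_-'\,\dbar R/\pi$ for $\nu\ne\nu_j$, and $w(\nu_j)=0$. The operator $\dbar$ falls only on the cut-offs, and $H'(\tau\re\nu)\neq0$ requires $|\tau|\ge c/\re\nu$. So $w$ is smooth, and $w$ and each of its derivatives are
\begin{equation}\label{flat}
O\big((\re\nu)^n(1+|\nu|)^{-n}\big)\qquad\text{for every }n .
\end{equation}

Given $\psi$, define $\Psi$ by
\begin{equation}\label{Psi}
\Psi(k_-)=\psi(k_-)-R\,\psi(k_+),\qquad \Psi(-k_+)=\psi(-k_+)-\theta R\,\psi(-k_-)
\end{equation}
for $0<\re\nu<1$, and by $\Psi=\psi$ elsewhere. The changes take place in $\Omega_2\cap\{\re k>0\}$ and in $\Omega_1$. The points $k_+$ and $-k_-$ lie in $\Omega_3$ and in $\Omega_2\cap\{\re k<0\}$, where nothing is changed. So the substitution is invertible.

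Condition (R2) says that $\Psi$ is continuous across $\pm\Gamma$. Since $\theta=-k_-'/k_+'$, condition (R3) says that $\Psi$ has no poles. The holomorphy of $\psi$ becomes the equation
\begin{equation}\label{dbar}
\frac1\pi\int_\C\phi\,\dbar\Psi\,d^2k=\int_\Sigma w(\nu)\big[\phi(k_-)\Psi(k_+)+\phi(-k_+)\Psi(-k_-)\big]d^2\nu
\end{equation}
for all test functions $\phi$, where $d^2$ denotes area measure. This equation does not involve $y$. It expresses $\dbar\Psi$ as a smooth function times the composition of $\Psi$ with a holomorphic map. By elliptic regularity its continuous solutions are smooth. So every solution of the RH problem is smooth up to the boundary of each $\Omega_i$.

Put $M=e^{-ky}\Psi$. By the Cauchy-Pompeiu formula, the RH problem is equivalent to the equation $M=1+T_yM$ in the space $C_b(\C)$ of bounded continuous functions, where
$$(T_yM)(k)=\int_\Sigma w(\nu)e^{\nu y}\Big[\frac{M(k_+)}{k-k_-}+\frac{M(-k_-)}{k+k_+}\Big]d^2\nu .$$
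This is the Cauchy transform of a bounded, rapidly decreasing density. It is H\"older continuous and $O(1/k)$, with constants proportional to $\|M\|_\infty$. Hence $T_y$ is compact. Moreover, $T_yM$ has a complete asymptotic expansion in powers of $1/k$.

\subsection{Unique solvability}

\begin{lemma}\label{bil}
Let $\Psi$ and $\Phi$ be smooth solutions of \eqref{dbar}. Suppose that $e^{-ky}\Psi$ and $e^{-ky}\Phi$ are polynomially bounded in $k$. Then the integral of $\dbar[\Psi(k)\Phi(-k)]$ over each half-plane $\pm\re k>0$ is zero.
\end{lemma}

\begin{proof}
The integrand is $\Phi(-k)\,\dbar\Psi(k)-\Psi(k)\,(\dbar\Phi)(-k)$, and it decreases rapidly. Recall that $\re k_\pm>0$. By \eqref{dbar}, each of the two products has the integral $\pi\int_\Sigma w\,\Psi(k_+)\Phi(-k_-)\,d^2\nu$ over the right half-plane. For the left half-plane, exchange $\Psi$ and $\Phi$.
\end{proof}

\begin{proposition}\label{solv}
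A continuous solution of \eqref{dbar} with $e^{-ky}\Psi\to0$ as $k\to\infty$ vanishes identically. The RH problem has a unique solution for every $y$. It is smooth in $y$ and satisfies $m(y,\bar k)=\overline{m(y,k)}$. For all $j$ and $n$,
\begin{equation}\label{decay}
\sup_k|\partial^j(M-1)|=O(|y|^{-n}),\qquad y\to-\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi$ be as in the first statement. Then $M=T_yM$, so $M=O(1/k)$. Since $w(\bar\nu)=\overline{w(\nu)}$, the function $\Phi(k)=\overline{\Psi(\bar k)}$ also solves \eqref{dbar}. The product $\Psi(k)\Phi(-k)$ is $O(k^{-2})$ and equals $|\Psi|^2$ on the imaginary axis. Lemma \ref{bil} and Stokes' theorem in the right half-plane give
$$\int_\R|\Psi(i\tau)|^2d\tau=0 .$$
The function $\psi$ that corresponds to $\Psi$ by \eqref{Psi} satisfies (R2). It vanishes on $i\R$, and hence in $\Omega_2$. By \eqref{J2} it vanishes on the boundary of $\Omega_1$, and hence in $\Omega_1$. Using \eqref{J1} at $\xi$ and at $-\xi$, we get $(1-|r|^2)\psi_3=0$ on $\Gamma$. As $r\to0$ at infinity, $\psi_3$ vanishes on an arc. So $\psi=0$ in $\Omega_3$ too.

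By the Fredholm alternative, $I-T_y$ is invertible for every $y$. The conjugation symmetry follows from uniqueness. By \eqref{flat}, $T_y$ is smooth in $y$ in operator norm. Also $\|\partial^jT_y\|=O(|y|^{-n})$ as $y\to-\infty$, because $(\re\nu)^ne^{y\re\nu}\le C_n|y|^{-n}$. This gives smoothness in $y$ and \eqref{decay}.
\end{proof}

\section{Dressing and reconstruction}

\subsection{The potential}

Let $\psi$ solve the RH problem, and write $M=1+M_1/k+M_2/k^2+\cdots$ at infinity. The expansion can be differentiated in $y$.

\begin{proposition}\label{dress}
The function $v=-\frac32M_1'$ is real and smooth. It decreases rapidly with all derivatives as $y\to-\infty$. With this potential, $L\psi=P(k)\psi$.
\end{proposition}

\begin{proof}
We have $M_1=\int_\Sigma we^{\nu y}[M(k_+)+M(-k_-)]\,d^2\nu$. So the assertions about $v$ follow from \eqref{flat} and Proposition \ref{solv}.

The $y$-derivatives of $\Psi$ solve \eqref{dbar}. Apply Lemma \ref{bil} in both half-planes with $\Phi=\Psi'$. By Stokes' theorem, the coefficient of $1/k$ in the expansion of $M(k)[-kM(-k)+M'(-k)]$ vanishes. That is,
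$$2M_2=M_1^2-M_1' .$$
Since $P$ is odd and $P(k_+)=P(k_-)$, the function $P(k)\Psi$ solves \eqref{dbar} too. Hence so does $(L-P(k))\Psi$, and
$$e^{-ky}(L-P(k))\Psi=(3M_1'+2v)k+(3M_2'+3M_1''+2vM_1+v')+O(1/k).$$
Both brackets vanish. By Proposition \ref{solv} we get $L\Psi=P(k)\Psi$. The same equation for $\psi$ follows from \eqref{Psi}.
\end{proof}

\subsection{Behavior at the other end of the line}

From now on we assume (D2) as well. We first build the function $a$ from the data. Let $\epsilon=1$ if $r(0)=-1$, and $\epsilon=0$ otherwise. Put
$$a_*(k)=\Big(\frac{k+k_0}{k-k_0}\Big)^\epsilon\prod_{j=1}^N\frac{k-\zeta_j}{k+\zeta_j},\qquad \varphi(k_+)=\log\frac{a_*(s)}{(1-|r(\xi)|^2)\,|a_*(k_+)|^2}\quad(\nu=i\xi).$$
By (D2), $\varphi$ is a smooth real function on $\Gamma$. It is even in $\xi$, and it is $O(1/\xi)$ together with all derivatives. Orient $\Gamma$ downwards and define
\begin{equation}\label{a}
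\Lambda(k)=\frac1{2\pi i}\int_\Gamma\Big(\frac1{\lambda-k}-\frac1{\lambda+k}\Big)\varphi(\lambda)\,d\lambda,\qquad a=a_*e^{\Lambda}\ \text{ in }\Omega_3 .
\end{equation}
The function $\Lambda$ is odd, satisfies $\Lambda(\bar k)=\overline{\Lambda(k)}$, and tends to zero at infinity. It is smooth up to $\Gamma$ with bounded derivatives, and $\Lambda_3-\Lambda_2=\varphi$ on $\Gamma$.

The sum of $\Lambda$ over the three roots of $P(k)=z$ is
$$\frac1{2\pi i}\int_\Gamma\Big(\frac1{P(\lambda)-z}-\frac1{P(\lambda)+z}\Big)\varphi(\lambda)\,dP(\lambda).$$
This is zero, because $P(k_+)$ and $\varphi$ are even in $\xi$. Passing to the boundary gives $\Lambda_3(k_+)+\Lambda_2(k_-)=\Lambda(s)$. Therefore
\begin{equation}\label{aa}
(1-|r|^2)\,a(k_+)a(k_-)=a(s),\qquad \nu=i\xi\neq0 .
\end{equation}
Now define
$$\delta=a(k)\ \text{ in }\Omega_3,\qquad \delta=\frac{a(-k_1)}{a(k_3)}\ \text{ in }\Omega_2,\qquad \delta=\frac1{a(-k)}\ \text{ in }\Omega_1 .$$
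Then $\delta(k)\delta(-k)=1$, and $\delta\to1$ at infinity. It has simple zeros at $\zeta_j$ and $-\eta_j$, and simple poles at $\eta_j$ and $-\zeta_j$.

\begin{proposition}\label{sharp}
The function $\psi^\sharp(y,k)=\delta(k)\psi(-y,-k)$ solves the RH problem with the same $\nu_j$ and with
$$r^\sharp=-\overline{\theta r}\;\frac{a(k_-)}{a(k_+)},\qquad c_j^\sharp=\frac1{c_j\,\delta'(\zeta_j)\,\delta'(-\eta_j)} .$$
These data satisfy {\rm(D1)} and {\rm(D3)}, and $|r^\sharp|=|r|$.
\end{proposition}

\begin{proof}
The quotient $a(k_-)/a(k_+)$ is unimodular and smooth in $\xi$, also at $\xi=0$, and its derivatives are bounded. The derivatives of $\delta$ at $\zeta_j$ and $-\eta_j$ are real and nonzero. This proves the last sentence.

For $\xi\ne0$, use \eqref{J1} and \eqref{J2} at $\xi$ and at $-\xi$ to get
\begin{align*}
\psi_1(-k_-)-\overline{\theta r}\,\psi_1(-k_+)&=(1-|r|^2)\psi_2(-k_-),\\
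\psi_2(k_+)-\bar r\,\psi_2(k_-)&=(1-|r|^2)\psi_3(k_+).
\end{align*}
Multiply the first equation by $a(k_-)$ and the second by $a(k_-)/a(s)$. Then use \eqref{aa} and the boundary values $\delta_2(k_\mp)=a(s)/a(k_\pm)$ and $\delta_2(-k_\pm)=a(k_\mp)/a(s)$. The results are \eqref{J1} and \eqref{J2} for $\psi^\sharp$.

The zeros of $\delta$ cancel the poles of $\psi(-k)$. Omitting the argument $-y$ of $\psi$, we find from (R3) that
$$\psi^\sharp(\zeta_j)=c_j\delta'(\zeta_j)\psi(-\eta_j),\qquad \psi^\sharp(-\eta_j)=c_j\delta'(-\eta_j)\psi(\zeta_j).$$
From $\delta(k)=1/\delta(-k)$ we find
$$\Res_{k=\eta_j}\psi^\sharp=-\frac{\psi(-\eta_j)}{\delta'(-\eta_j)},\qquad \Res_{k=-\zeta_j}\psi^\sharp=-\frac{\psi(\zeta_j)}{\delta'(\zeta_j)} .$$
Together these give (R3) with the constants $c_j^\sharp$.

It remains to check continuity at $\pm k_0$ when $\epsilon=1$. Then $\delta$ has a first order singularity at $k_0$ in $\Omega_3$ and at $-k_0$ in $\Omega_2$. Since $r(0)=-1$ and $\theta(0)=1$, (R2) gives $\psi_1(-k_0)=\psi_2(k_0)=0$. As $\psi$ is smooth up to the boundary, both singularities cancel.
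\end{proof}

\begin{proposition}\label{ident}
The potential $v$ of Proposition \ref{dress} lies in $\Sw$ and is regular. Its scattering data are the given ones, its function $a$ is \eqref{a}, and $\psi$ coincides with \eqref{psi}. Also $m(\cdot,0)-1\in\Sw$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{dress} to $\psi^\sharp$ and call the potential $v^\sharp$. The functions $\psi^\sharp(\cdot,k)$ also solve \eqref{L} with the potential $v(-y)$. So the difference $d=v^\sharp(y)-v(-y)$ satisfies $2d\,\partial\psi^\sharp+d'\psi^\sharp=0$. Letting $k\to+\infty$ gives $d=0$. Thus $v$ decreases rapidly at $+\infty$ as well.

Let $k\notin\pm\Gamma$ be neither a zero nor a pole of $\delta$. By \eqref{decay} and \eqref{Psi}, applied to $\psi$ and to $\psi^\sharp$,
$$m(y,k)\to1\quad(y\to-\infty),\qquad m(y,k)=\delta(k)\,m^\sharp(-y,-k)\to\delta(k)\quad(y\to+\infty).$$
The convergence is rapid, also for the derivatives. Since $\delta(0)=1$, we get $m(\cdot,0)-1\in\Sw$.

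For $k\in\Omega_3$ these limits show that $\psi=f$ and that $a$ is the function of Lemma \ref{jost}. In particular $v$ is regular. For $k\in\Omega_1$ they show that $\psi=g(-k)/a(-k)$. For $k\in\Omega_2$, the difference of $\psi$ and \eqref{psi} is $o(e^{ky})$ at $-\infty$. By Levinson's theorem it is a multiple of $f(k_3)$. It is also $O(e^{ky})$ at $+\infty$, and $a(k_3)\ne0$, so it vanishes.

Finally, $\psi$ determines $r$ and $c_j$ through \eqref{J1} and (R3). By Proposition \ref{direct}, the given data are therefore those of $v$.
\end{proof}

\subsection{Positivity of the momentum}

\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{solv} and \ref{ident}, only the statement about zeros remains. We apply Proposition \ref{count} to $v$, with $Y$ large and outside the exceptional set.

We first show that $n(Y)\le N$. For $\nu=i\xi$ put $\mu=m_2^\sharp(-Y,-k_+)=M^\sharp(-Y,-k_+)$. By \eqref{decay}, $|\mu-1|<1/2$ for all $\xi$ when $Y$ is large. Relation \eqref{J2} for $\psi^\sharp$ reads
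$$\frac{m(Y,k_+)}{a(k_+)}=\mu\Big(1+\theta r^\sharp e^{-i\xi Y}\frac{\bar\mu}{\mu}\Big).$$
For $\xi>0$ the last factor has positive real part, since $|r^\sharp|<1$. Take the continuous branches of all arguments that vanish at $\xi=+\infty$. The argument of the left side is then less than $\pi/6+\pi/2$ in modulus. By \eqref{a}, the argument of $a(k_+)$ tends to $\pi N-\epsilon\pi/2$ as $\xi\to0+$. Hence
$$\pi n(Y)=\vartheta(Y,0+)\le\pi N+2\pi/3,$$
and so $n(Y)\le N$.

By Lemma \ref{local} and \eqref{cj}, $f(Y,\cdot)$ has a simple real zero near each $\zeta_j$, and its index is $\sgn c_j$. So $n(Y)=N$, and there are no other zeros. Formula \eqref{index} becomes
$$2\ell(Y)=N-\sum_j\sgn c_j=2N_-,$$
where $N_-$ is the number of negative $c_j$. Thus $\chi_+$ has exactly $N_-$ zeros on $\R$.

By \eqref{rho}, the zeros of $m(\cdot,0)$ are those of $\chi_+$, where its derivative is $1$, and those of $\chi_-$, where its derivative is $-1$. As $m(y,0)\to1$ at both ends of the line, the two kinds are equal in number. The total is $2N_-$.
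\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Corollary \ref{nec} shows that the map is defined on $\mathcal M$ and that its values satisfy (D1)--(D4). For $u\in\mathcal M$ the functions $\chi_\pm$ are multiples of $\rho^{1/2}e^{\pm x/2}$. So \eqref{psi} and \eqref{rho} give $\psi(y,0)=\rho$ and $\psi(y,1)=\rho e^x$. By Propositions \ref{direct} and \ref{solv}, $\psi$ is the unique solution of the RH problem. This proves \eqref{rec}, and hence injectivity.

Conversely, take data that satisfy (D1)--(D4). By Theorem \ref{T2}, $\rho:=m(\cdot,0)$ is positive and $\rho-1\in\Sw$. Put
$$x=y+\int_{-\infty}^y(\rho^{-1}-1)\,dy .$$
This is a diffeomorphism of $\R$, and $q=\rho^3$ belongs to $1+\Sw$ as a function of $x$. So $u=(1-\partial_x^2)^{-1}(q-1)$ lies in $\mathcal M$, and its Liouville variable is $y$. Since $L\rho=0$, the quantity $Q(\rho)$ is constant and equal to its limit $-1/2$. This is relation \eqref{v}. Thus $v$ is the potential of $u$, and by Proposition \ref{ident} the data of $u$ are the given ones.
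\end{proof}

\subsection{Time evolution}

\begin{proof}[Proof of Theorem \ref{T3}]
The data \eqref{evol} satisfy (D1)--(D4) for all $t$. In Section 4 we may use the extension $R(\nu)e^{-3\nu t/(1-\nu^2)}$, which has all the properties that were needed. Then $w$ is multiplied by the same exponential. The function $a$ does not depend on $t$, so the data of Proposition \ref{sharp} evolve by the reciprocal exponential. Hence the estimates at both ends of the line hold for all $t$-derivatives, locally uniformly in $t$. It follows that $\rho-1$, $q-1$ and $u$ lie in $C^\infty(\R;\Sw)$.

Until the last step, $t$-derivatives are taken at fixed $y$. From
$$\frac{k_+^2-k_-^2}{P(k_\pm)}=-\frac{3\nu}{1-\nu^2}$$
we get $P(k_\pm)w_t=(k_+^2-k_-^2)w$. This shows that $\Phi=P(k)\Psi_t+k^2\Psi$ solves \eqref{dbar}. The expansion of $e^{-ky}\Phi$ begins with $(1+M_{1,t})k^2$. So there is an operator $E=(1+M_{1,t})\partial^2+e_1\partial+e_0$, independent of $k$, with $e^{-ky}(\Phi-E\Psi)=O(1/k)$. By Proposition \ref{solv}, $\Phi=E\Psi$.

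At $k=0,1,-1$ we have $P(k)=0$, and $\Psi$ is a nonzero multiple of $\rho$, $\rho e^{x}$, $\rho e^{-x}$. Thus $E\rho=0$ and $E(\rho e^{\pm x})=\rho e^{\pm x}$. These three relations force $E=\rho\,\partial_x^2\rho^{-1}$. Comparing leading coefficients gives $M_{1,t}=\rho^2-1$, and therefore
$$v_t=-3\rho\rho'=-\rho^{-2}q_x .$$

Put $U=x_t$ and $\sigma=\log\rho$. From $x_y=1/\rho$ we get $\sigma_t=-U_x$. By \eqref{v}, $v=\frac12-\sigma''-\frac12\sigma'^2-\frac12e^{-2\sigma}$. Since $\partial_x^2=\rho^2(\partial^2+\sigma'\partial)$, this gives
$$v_t=\rho^{-2}(1-\partial_x^2)\sigma_t=-\rho^{-2}(U-U_{xx})_x .$$
Hence $(U-U_{xx})_x=q_x$. The function $U$ is bounded and decays with its derivatives at $-\infty$. So $U-U_{xx}=q-1$ and $U=u$. In the variables $(x,t)$ the relation $\sigma_t=-u_x$ becomes $q_t+uq_x+3u_xq=0$, which is \eqref{DP}.

For uniqueness, write \eqref{DP} as $u_t+uu_x+3\partial_x(1-\partial_x^2)^{-1}(u+\frac12u^2)=0$. The difference $d$ of two solutions in $C^1(\R;\Sw)$ satisfies $\big|\frac{d}{dt}\|d\|_{L^2}^2\big|\le C\|d\|_{L^2}^2$ on bounded time intervals. Gronwall's inequality completes the proof.
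\end{proof}

\section{Discussion}

The scattering data form a global system of coordinates on $\mathcal M$. They consist of

(i) a reflection coefficient, restricted only by (D1) and (D2);

(ii) any finite set of numbers $\nu_j\in(0,1)$, each with an arbitrary positive constant $c_j$.

\noindent The two parts can be prescribed independently. Any admissible radiation and any finite family of solitons therefore occur together in exactly one global solution. By \eqref{1-r} and \eqref{a}, knowing $a$ is the same as knowing $|r|$ and the $\nu_j$. So the functions in $\mathcal M$ with a given $a$ are parametrized by the admissible phases of $r$ and by $(c_1,\dots,c_N)\in(0,\infty)^N$. The question of further types of solitons, for instance with complex eigenvalues, is raised in \cite{CI}. Corollary \ref{nec} shows that complex or multiple eigenvalues do not occur in $\mathcal M$.

As an example, take $r=0$ and $N=1$. Then (R3) is a linear system of two equations. With $X=c_1e^{\nu_1(y-3t/(1-\nu_1^2))}$, its solution gives
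$$m(y,0)=1+\frac{3\nu_1X}{(1-\nu_1^2)(1+X/\nu_1)^2+\frac34X^2}.$$
For $c_1>0$ this is the function $q^{1/3}$ of the one-soliton solution in \cite{M,CIL}. For $c_1<0$ it is still smooth but has two zeros, as Theorem \ref{T2} predicts. Thus the solvability of the RH problem alone does not produce an element of $\mathcal M$.

We have not treated data of finite regularity, momenta that vanish somewhere, or the limit $\kappa\to0$. In the last two cases the Liouville transformation degenerates, and a different description of the data will be needed.

\end{document}
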